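\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{assump}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bS}{\overline{S}}

\title{Welfare theorems for strategic production networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study firms that choose their suppliers in anticipation of the profits they will earn in general equilibrium. With Cobb-Douglas technologies, the equilibria of this game are known to be arbitrarily inefficient. We analyze the game for general smooth technologies and show that unit elasticity separates two opposite regimes. If every firm faces a demand elasticity of at least $\sigma>1$ and has bilateral market power of at most a small $\delta$, every Nash equilibrium is within $O(\delta/(\sigma-1))$ of the first best, and every efficient network is an $O(\delta)$-equilibrium. The rate is optimal and independent of the size and shape of the network. Decreasing returns and complementarities between sectors are allowed. If demand is inelastic, firms nearly maximize their costs and, under constant returns, form nearly the worst possible network. We then remove the restriction on bilateral market power. Under constant returns, with elasticities of substitution at least $\sigma>1$ and labor shares at least $\alpha$, the worst-case price of anarchy with small firms is exactly $(1+(\psi-1)/\alpha)^{1/(\sigma-1)}$, where $\psi\le1/\alpha$ bounds the diagonal of the Leontief inverse. A levy on circular sales eliminates this loss.
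\end{abstract}

\section{Introduction}

Supply chains are built by firms that pursue their own profit, and much of the debate on trade and industrial policy turns on whether the resulting network serves consumers. The benchmark answer is that it does. In \citet{AA}, firms select the cheapest suppliers at given prices and, absent distortions, the equilibrium network is efficient.

\citet{MND} challenge this answer. Their firms understand that a change of suppliers moves the general equilibrium, and they maximize the profit earned after the adjustment. With Cobb-Douglas technologies this profit does not depend on productivity, and Nash equilibria can be arbitrarily inefficient, even in large economies. The authors observe, with an example, that perfect substitutes would push firms towards low costs and perfect complements towards high costs, and they leave the analysis of other technologies open. It is therefore not known when the welfare theorem survives the strategic choice of suppliers, or how much is lost when it fails.

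We address both questions without imposing a functional form. The first step is a formula for the return to a change of suppliers. Consider a firm with profit rate $\eps_i$ and own-price demand elasticity $\sigma_i$. If a change of suppliers lowers its log input cost by $g$, then, after all prices and quantities have adjusted, its log profit rises by
\[
\frac{(1-\eps_i)(\sigma_i-1)}{1-\eps_i+\eps_i\sigma_i}\,g+O\big(\delta(1+|g|)\big),
\]
where the coefficient is averaged along the change. The index $\delta$ involves only the firm's direct customers, suppliers and competitors. Every other feedback is bounded uniformly over networks (Proposition \ref{behavior}).

This yields counterparts of both welfare theorems (Theorem \ref{main}). When demand is elastic, equilibria are efficient up to $O(\delta/(\sigma-1))$ and efficient networks are approximate equilibria. When demand is inelastic, the incentives are reversed. In a replicate economy with $n$ diversified firms per sector, the loss is $O(1/(n(\sigma-1)))$ whenever the elasticity $\sigma$ within sectors exceeds one, even if sectors are strong complements (Corollary \ref{replica}).

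Actual supply relationships are often concentrated, so we next allow any degree of bilateral dependence. Under constant returns and substitutable inputs, we determine the exact worst-case price of anarchy for small firms (Theorem \ref{poa}). It is finite, and it is due entirely to circular trade: a firm accepts an expensive supplier because part of the payment comes back to it as sales. Removing these sales from the firm's payoff makes equilibrium and efficiency coincide (Proposition \ref{policy}). Under decreasing returns, concentration creates a further coordination failure, whose cost is unbounded even without cycles (Proposition \ref{capacity}).

As in \citet{MND}, markets are competitive once the network is formed, so we do not treat markups. We also do not claim that exact pure equilibria always exist. For this reason Theorem \ref{main} is stated for approximate equilibria, which its second part supplies.

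\subsection{Related literature}

The game is due to \citet{MND}, and its Cobb-Douglas version is a centrality game of the kind studied by \citet{CCCF} and \citet{CQS}. We borrow from \citet{MND} the decomposition of revenue into first visits and cycles. In \citet{Ob}, \citet{AA} and \citet{KMNT}, firms take prices or offers as given when they select suppliers. \citet{EGL} and \citet{AT} obtain inefficient networks from reliability externalities and from bargaining. \citet{Bi} studies firms that internalize their price impact on a fixed network with linear-quadratic payoffs. The buyer and supplier shares in our index are those used by \citet{AFKM}.

Theorem \ref{main} belongs to the work on the strategic foundations of competitive equilibrium \citep{GV,Ha,Ma,Ro}. Quantitative versions are known for auctions and Fisher markets \citep{CT,FILRS}. There, efficiency comes from the disappearance of price impact. Here each firm keeps a non-vanishing influence on its own price, and no limit economy or gross substitutes condition is used. The reason why such a firm can still choose well is closer to \citet{Sp} and \citet{DS}: its profit moves in the same direction as the surplus it creates. Proposition \ref{capacity} is an instance of the complementarities between innovations stressed by \citet{Ma}.

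Our linearization follows \citet{Hu} and \citet{BF}. What we add is a bound on the linearized system that does not depend on its dimension. We measure substitution by the directional elasticity of \citet{Fr}. The passage from cost minimization to efficiency under constant returns is the non-substitution argument of \citet{Sa}, as used by \citet{AA}.

\medskip

Section \ref{S2} sets out the game and derives the incentives of a firm. Section \ref{S3} contains the welfare results, and Section \ref{S4} concludes. Proofs are in Appendix A and lower-bound constructions in Appendix B.

\section{Strategic network formation with general technologies}\label{S2}

\subsection{Economic framework}

The firms $M=\{1,\dots,m\}$, $m\ge2$, each produce one good. Let $N=M\cup\{0\}$. The index $0$ denotes labor when it refers to an input, and the household when it refers to a buyer.

A \emph{technique} is a unit cost function $c:\R^N_{++}\to\R_{++}$ that is $C^2$, concave, non-decreasing and homogeneous of degree one. It describes the constant-returns aggregator $F(x)=\inf_p p\cdot x/c(p)$. Its cost shares are $s_j(p)=\partial\log c/\partial\log p_j$, and its suppliers are the firms with a positive share.

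Firm $i$ has an arbitrary non-empty set $\mathcal A_i$ of options, each of which determines a technique $c_i(a_i;\cdot)$. Options may differ in suppliers, productivity and functional form. With the corresponding aggregator $F$, the firm produces
\[
y_i=\big(F(x_i)/(1-\eps_i)\big)^{1-\eps_i},
\]
where $\eps_i\in[0,1)$ is fixed. We speak of \emph{constant returns} when all $\eps_i$ are zero. The household owns the firms and one unit of labor. Its utility is the aggregator $F_0$ of a technique $c_0$ that does not depend on the wage. For $k\in N$, we write $s_k=(s_{kj})_{j\in N}$ for the shares of buyer $k$, and we let $\Omega=(s_{kj})_{k,j\in M}$.

\subsection{Existence and uniqueness of a general equilibrium}

The wage $p_0$ is normalized to one. A price-taking firm with revenue $v_k$ spends $E_k=(1-\eps_k)v_k$ and earns $\eps_kv_k$. The household spends $E_0=1+\sum_{k\in M}\eps_kv_k$. Profit maximization and market clearing then take the following form.

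\begin{defi}
A general equilibrium for the profile $a=(a_i)_{i\in M}$ is a pair of positive prices and revenues $(p,v)$ such that, for all $j\in M$,
\begin{equation}\label{GE}
p_j=v_j^{\eps_j}c_j(a_j;p)^{1-\eps_j},\qquad v_j=\sum_{k\in N}E_ks_{kj}(p).
\end{equation}
\end{defi}

Summing the second equation over $j$ gives the labor market condition $\sum_{k\in M}E_ks_{k0}=1$. We maintain the following assumption.

\begin{assump}\label{A1}
The household buys every good and every option uses labor: $s_{0j}(p)>0$ and $s_{j0}(p)>0$ for all $j\in M$ and all $p$. Every profile has a general equilibrium.
\end{assump}

The next result uses only the first sentence of the assumption, and gives conditions for the second.

\begin{prop}\label{exist}
A profile has at most one general equilibrium. It has one if both of the following hold:
\begin{enumerate}
\item $\sum_{j\in M}s_{0j}(p)/p_j\to\infty$ along every bounded sequence of prices with $\min_jp_j\to0$;
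\item the labor shares are bounded away from zero, or the supplier relation has no cycle.
\end{enumerate}
\end{prop}

Equilibrium utility is $U(a)=E_0/c_0(p)$, and social welfare is $W(a)=\log U(a)$. A profile is \emph{efficient} if it maximizes $W$. By Lemma \ref{basic} in the appendix, its allocation is then optimal among all feasible allocations on all networks.

\subsection{Elasticities and market power}

The substitution matrix of a technique is $S_{jl}=-(p_jp_l/c)\,\partial^2c/\partial p_j\partial p_l$. It is symmetric and positive semidefinite, and
\begin{equation}\label{ds}
\Big(\frac{\partial s_j}{\partial\log p_l}\Big)_{j,l\in N}=\Cov_s-S,\qquad\text{where }\Cov_s=\operatorname{diag}(s)-ss^T.
\end{equation}
Let $\Var_s(u)=u^T\Cov_su$. A technique has \emph{elasticity at least} $\sigma$ if $u^TSu\ge\sigma\Var_s(u)$ for all $p$ and $u$, and \emph{at most} $\sigma$ if the reverse inequality holds. Equality holds for a CES technique. The elasticity of a nested CES technique lies between the smallest and the largest elasticity of its nests.

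At a general equilibrium, let $\bS=\sum_{k\in N}E_kS_k$ and $\eta_{ij}=\bS_{ij}/v_i$. Then $-\eta_{ij}$ is the elasticity of the total compensated demand for good $i$ with respect to $p_j$. We call $\sigma_i=\eta_{ii}$ the \emph{demand elasticity} of firm $i$. Its \emph{market power}, when it sources with shares $r$, is
\[
\delta_i(r)=\underbrace{\sum_{k\in N}\frac{E_ks_{ki}}{v_i}\,s_{ki}}_{\text{customers}}
+\underbrace{r_i+\sum_{j\in M\setminus\{i\}}r_j\,\frac{E_ir_j}{v_j}}_{\text{suppliers}}
+\underbrace{\sum_{j\in M\setminus\{i\}}\eta_{ij}\eta_{ji}}_{\text{competitors}}.
\]
The first part is the firm's average share in its customers' budgets. The second is its self-supply plus its average share in its suppliers' sales. The third is small when no single good is a close substitute or complement for good $i$.

\subsection{Strategic framework}

Firms simultaneously choose their options and receive their equilibrium profits $\eps_iv_i(a)$. Since $\eps_i$ is fixed, we can take $v_i(a)$ as the payoff. As in \citet{MND}, this also defines the game under constant returns. Their game is the case in which all techniques, including $c_0$, are Cobb-Douglas.

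\begin{defi}
For $\gamma\ge0$, a profile $a$ is a $\gamma$-equilibrium if $v_i(a_i',a_{-i})\le e^\gamma v_i(a)$ for all $i\in M$ and $a_i'\in\mathcal A_i$. A Nash equilibrium is a $0$-equilibrium.
\end{defi}

The \emph{price of anarchy} is the supremum of $U(a^*)/U(a)$ over profiles $a^*$ and Nash equilibria $a$. It is a ratio of real consumption levels, whereas \citet{MND} compare their logarithms.

\subsection{Equilibrium behavior}

The following bounds are used in this subsection and in Theorem \ref{main}.

\begin{assump}\label{A2}
For some $K\ge2$, one has $1-\eps_i\ge1/K$ for all $i$, and all techniques, including $c_0$, have elasticity between $1/K$ and $K$.
\end{assump}

Consider a profile $a$ and a \emph{switch} by firm $i$ to an option $a_i'$, possibly equal to $a_i$. For $\tau\in[0,1]$, the \emph{transition economy} $\tau$ is the one in which firm $i$ uses the technique
\[
c_i(a_i;\cdot)^{1-\tau}c_i(a_i';\cdot)^{\tau}
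\]
and the other firms keep their options. One may think that a fraction $\tau$ of the firm's tasks has moved to the new suppliers. This technique need not be available to the firm.

\begin{defi}\label{small}
A switch is $\delta$-small if every transition economy has a general equilibrium at which
\begin{enumerate}
\item the options $a_i'$ and $a_k$, $k\in M$, have labor shares at least $1/K$;
\item $\delta_i(r)\le\delta$ and $\delta_i(r')\le\delta$, where $r$ and $r'$ are the shares of $a_i$ and $a_i'$.
\end{enumerate}
A profile is $\delta$-diversified if all switches from it are $\delta$-small.
\end{defi}

Let $g(\tau)=\log c_i(a_i;p)-\log c_i(a_i';p)$ be the cost saving at the prices of transition economy $\tau$. A price-taking firm would switch if $g(0)>0$.

\begin{prop}\label{behavior}
Under Assumption \ref{A2}, there is a constant $C$, depending only on $K$, with the following property. Along any $\delta$-small switch with $\delta\le1/C$, the general equilibrium is $C^1$ in $\tau$, and
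\[
\Big|\frac{d\log v_i}{d\tau}-\kappa_ig\Big|\le C\delta(1+|g|),\qquad
\Big|\frac{dg}{d\tau}\Big|\le C\delta(1+|g|),\qquad
\frac{dW}{d\tau}=\frac{E_i}{E_0}\,g,
\]
where $\kappa_i=\dfrac{(1-\eps_i)(\sigma_i-1)}{1-\eps_i+\eps_i\sigma_i}$.
\end{prop}

The last identity is Hulten's theorem, and the content of the proposition lies in the two inequalities. They assume nothing about the market power or relative sizes of the other firms. Some of these firms may be affected a great deal by the switch. The proof shows that the total disturbance, measured in a revenue-weighted norm, is nonetheless too small to feed back on firm $i$.

\section{Social welfare in equilibrium networks}\label{S3}

\subsection{Welfare theorems for diversified networks}

For $\sigma>1$, demand is \emph{$\sigma$-elastic} at $a$ if, along every switch from $a$, the switching firm has $\sigma_i\ge\sigma$. For $\sigma<1$, it is \emph{$\sigma$-inelastic} if instead $\sigma_i\le\sigma$. These conditions concern own-price elasticities only.

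\begin{theorem}\label{main}
Under Assumption \ref{A2}, there is a constant $C$, depending only on $K$, such that the following holds whenever $a$ is $\delta$-diversified and $\gamma+\delta\le|\sigma-1|/C$.
\begin{enumerate}
\item Suppose demand is $\sigma$-elastic at $a$.
\begin{enumerate}
\item If $a$ is a $\gamma$-equilibrium, then for every profile $a^*$,
\[
W(a)\ge W(a^*)-C\,\frac{\gamma+\delta}{\sigma-1}.
\]
\item Every switch from $a$ that raises the firm's log payoff by more than $C\delta$ raises welfare. In particular, if $a$ is efficient, it is a $C\delta$-equilibrium.
\end{enumerate}
\item Suppose demand is $\sigma$-inelastic at $a$.
\begin{enumerate}
\item If $a$ is a $\gamma$-equilibrium, then, at equilibrium prices, each firm's log cost is within $C(\gamma+\delta)/(1-\sigma)$ of the highest available to it. Under constant returns, for every profile $a^*$,
\[
W(a)\le W(a^*)+C\,\frac{\gamma+\delta}{1-\sigma}.
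\]
\item Every switch from $a$ that raises the firm's log payoff by more than $C\delta$ lowers welfare. In particular, if $a$ minimizes welfare, it is a $C\delta$-equilibrium.
\end{enumerate}
\end{enumerate}
For Nash equilibria, the order $\delta/(\sigma-1)$ in 1(a) cannot be improved.
\end{theorem}

The comparison in 1(a) is global. The network $a^*$ may differ from $a$ at every firm and need not be diversified, and the sets of options need not be convex. Part 1(b) makes welfare an approximate ordinal potential. If the game is finite and the hypotheses hold at all profiles, every sequence of switches that each gain more than $C\delta$ is finite. It can only stop at a $C\delta$-equilibrium, to which 1(a) applies for small $\delta$.

\begin{remark}
If the transition techniques are available to the firms, then 1(a) holds for Nash equilibria with the hypotheses imposed only at $\tau=0$, that is, at the prices and flows of the equilibrium itself. Indeed, the condition $d\log v_i/d\tau\le0$ at $\tau=0$ already gives the bound on $g(0)$ used in the proof.
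\end{remark}

\subsection{Welfare in a replicate economy}\label{Srep}

We now derive the hypotheses of Theorem \ref{main} from primitives. Fix $B\ge2$ and $\sigma\in[1/2,B]$. There are sectors $M_1,\dots,M_L$ with $n$ firms each. An option of firm $i$ is a vector of weights $a_{ij}\ge0$ that sum to one over each sector. It defines the price indices
\[
P_\ell(a_i;p)=\Big(\sum_{j\in M_\ell}a_{ij}p_j^{1-\sigma}\Big)^{1/(1-\sigma)},
\]
which are geometric means when $\sigma=1$. A firm $i\in M_\ell$ has $\eps_i=\eps_\ell\le1-1/B$ and cost
\[
c_i(a_i;p)=\lambda_i(a_i)^{-1}\,G_\ell\big(p_0,P_1(a_i;p),\dots,P_L(a_i;p)\big).
\]
Here $G_\ell$ is any technique with labor share at least $1/B$ and elasticity between $1/B$ and $B$. The productivity $\lambda_i$ is any function with values in $[1/B,B]$, and may differ across firms. The household uses equal weights within sectors and is Cobb-Douglas across sectors, with shares at least $1/B$. Finally, options satisfy the cap $a_{ij}\le B/n$. A firm may thus drop all but about a fraction $1/B$ of the suppliers in each sector.

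\begin{corollary}\label{replica}
There is a constant $C$, depending only on $B$, such that the following holds.
\begin{enumerate}
\item If $\sigma-1\ge C(\gamma+1/n)$, every $\gamma$-equilibrium is within $C(\gamma+1/n)/(\sigma-1)$ of the highest welfare, and efficient profiles are $C/n$-equilibria.
\item If $\sigma=1$ and $n\ge C$, every profile is a $C/n$-equilibrium.
\item If $1-\sigma\ge C(\gamma+1/n)$, welfare-minimizing profiles are $C/n$-equilibria. Under constant returns, every $\gamma$-equilibrium is within $C(\gamma+1/n)/(1-\sigma)$ of the lowest welfare.
\end{enumerate}
\end{corollary}

In these economies, the indifference to productivity found by \citet{MND} is confined to a window of width $O(1/n)$ around $\sigma=1$. Above the window, strategic firms approximately follow the cost minimization rule that \citet{AA} assume.

\subsection{Social welfare and circular trade}

We now drop Assumption \ref{A2} and diversification, and consider constant returns. Then $E_0=1$, so $v_i$ is the Domar weight of firm $i$. Let $\Psi=(I-\Omega)^{-1}$ be the Leontief inverse. Revenue factors as
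\[
v_i=h_i\Psi_{ii},
\]
where $h_i<1$ is the fraction of household spending that reaches firm $i$ at least once. The multiplier $\Psi_{ii}\ge1$ equals one exactly when $i$ lies on no supply cycle. It is at most $1/\alpha$ if labor shares are at least $\alpha$.

\begin{theorem}\label{poa}
Assume constant returns. Suppose that either $\sigma>1$ and all techniques, including $c_0$, have elasticity at least $\sigma$, or $0<\sigma<1$ and they all have elasticity at most $\sigma$. Let $a$ be a Nash equilibrium with $v_i\le\bar v<1$ and $\Psi_{ii}\le\psi$ for all $i$. Let $a^*$ be any profile, with equilibrium revenues $v_i^*$ and labor shares at least $\alpha$. Then
\begin{equation}\label{domar}
(\sigma-1)\big(W(a^*)-W(a)\big)\le\sum_{i\in M}v_i^*\log\Big(1+\frac{\Psi_{ii}-1}{1-v_i}\Big)
\end{equation}
and
\begin{equation}\label{exact}
\Big(\frac{U(a^*)}{U(a)}\Big)^{\sigma-1}\le1+\frac{\psi-1}{\alpha(1-\bar v)}.
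\end{equation}
Conversely, let $0<\alpha<1$ and $1<\psi\le1/\alpha$. There are CES games, with labor shares at least $\alpha$ at every profile and a unique Nash equilibrium, along which $\bar v\to0$ and the left side of \eqref{exact} tends to $1+(\psi-1)/\alpha$. As $\bar v\to1$, the left side can be of order $1/(1-\bar v)$.
\end{theorem}

For $\sigma>1$, the worst-case price of anarchy with small firms is therefore exactly
\[
\Big(1+\frac{\psi-1}{\alpha}\Big)^{1/(\sigma-1)}.
\]
With $\sigma=4$ and $\alpha=1/2$, it is about $1.44$ when cycles are unrestricted, and about $1.007$ when $\psi=1.01$. The extremal games are large and have a unique equilibrium. Hence neither market size nor equilibrium selection removes the loss.

An equilibrium without cycles has $\psi=1$. It is thus exactly efficient when $\sigma>1$, and exactly the worst network when $\sigma<1$, whatever the number of firms.

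\subsection{Social welfare and supplier capacity}

The restriction to constant returns in Theorem \ref{poa} is necessary.

\begin{prop}\label{capacity}
Let $\sigma>1$ and $\eps\in(0,1)$. The price of anarchy is unbounded over games with four firms in which all $\eps_i$ equal $\eps$, all techniques are CES with elasticity $\sigma$, and no profile has a cycle.
\end{prop}

In the construction, a small firm uses a supplier that is cheap only at a small scale. A large customer stays away because its orders would drive up that supplier's price. The small firm, having no large customer, has no reason to adopt a technique that scales well. The supplier term in $\delta_i$ excludes this situation from Theorem \ref{main}.

\subsection{Welfare improving policies}

Corollary \ref{replica} suggests one remedy, a cap on the weight of any single supplier. Theorem \ref{poa} suggests another, which restricts no link. Suppose that a levy takes the fraction $1-1/\Psi_{ii}$ of the payoff of firm $i$, so that the firm maximizes $h_i$. The rate can be read from the input-output table and requires no knowledge of unused techniques.

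\begin{prop}\label{policy}
Assume constant returns, and that all techniques, including $c_0$, have elasticity at least one. Assume also that each good $i$ has a rival $j\ne i$ in consumption, in the sense that, at all prices, $u^TS_0u>\Var_{s_0}(u)$ whenever $u_i\ne u_j$.
\begin{enumerate}
\item With the levy, the Nash equilibria are exactly the efficient profiles.
\item Without the levy, every Nash equilibrium without cycles is efficient.
\end{enumerate}
\end{prop}

This covers the constant-returns replicate economies of \citet{MND} with $n\ge2$ after a single change: the household's elasticity within sectors is raised above one, by any amount. The firms may remain Cobb-Douglas, with no cap on weights and arbitrary productivities.

\section{Conclusion}\label{S4}

Profit-maximizing firms form a nearly efficient production network when their demand is elastic and their bilateral market power is small. Inelastic demand reverses the incentive to lower costs. Concentrated relationships create two further sources of loss. One is circular trade, whose worst-case cost we have computed and which a levy can remove. The other is limited supplier capacity, whose cost can be unbounded. The Cobb-Douglas economy lies on the boundary where the incentive to lower costs vanishes and only the incentive to create cycles remains.

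It remains to extend these results to firms that also set markups, and to find a policy that corrects the capacity externality in concentrated networks.

\begin{thebibliography}{99}\small
\bibitem[Acemoglu and Azar(2020)]{AA} D. Acemoglu and P. Azar. Endogenous production networks. \emph{Econometrica} 88, 2020.
\bibitem[Acemoglu and Tahbaz-Salehi(2025)]{AT} D. Acemoglu and A. Tahbaz-Salehi. The macroeconomics of supply chain disruptions. \emph{Review of Economic Studies} 92, 2025.
\bibitem[Alviarez et al.(2023)]{AFKM} V. Alviarez, M. Fioretti, K. Kikkawa and M. Morlacco. Two-sided market power in firm-to-firm trade. NBER working paper, 2023.
\bibitem[Baqaee and Farhi(2019)]{BF} D. Baqaee and E. Farhi. The macroeconomic impact of microeconomic shocks: beyond Hulten's theorem. \emph{Econometrica} 87, 2019.
\bibitem[Bizzarri(2026)]{Bi} M. Bizzarri. Multilateral market power in input-output networks. arXiv:2603.21932, 2026.
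\bibitem[Catalano et al.(2022)]{CCCF} C. Catalano, M. Castaldo, G. Como and F. Fagnani. On a network centrality maximization game. Preprint, 2022.
\bibitem[Cole and Tao(2015)]{CT} R. Cole and Y. Tao. Large market games with near optimal efficiency. arXiv:1508.07370, 2015.
\bibitem[Cominetti et al.(2022)]{CQS} R. Cominetti, M. Quattropani and M. Scarsini. The buck-passing game. \emph{Mathematics of Operations Research} 47, 2022.
\bibitem[Dixit and Stiglitz(1977)]{DS} A. Dixit and J. Stiglitz. Monopolistic competition and optimum product diversity. \emph{American Economic Review} 67, 1977.
\bibitem[Elliott et al.(2022)]{EGL} M. Elliott, B. Golub and M. Leduc. Supply network formation and fragility. \emph{American Economic Review} 112, 2022.
\bibitem[Feldman et al.(2015)]{FILRS} M. Feldman, N. Immorlica, B. Lucier, T. Roughgarden and V. Syrgkanis. The price of anarchy in large games. arXiv:1503.04755, 2015.
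\bibitem[Frenger(1985)]{Fr} P. Frenger. A directional shadow elasticity of substitution. Discussion Paper 7, Central Bureau of Statistics, Oslo, 1985.
\bibitem[Gabszewicz and Vial(1972)]{GV} J. Gabszewicz and J.-P. Vial. Oligopoly ``\`a la Cournot'' in a general equilibrium analysis. \emph{Journal of Economic Theory} 4, 1972.
\bibitem[Hart(1979)]{Ha} O. Hart. Monopolistic competition in a large economy with differentiated commodities. \emph{Review of Economic Studies} 46, 1979.
\bibitem[Hulten(1978)]{Hu} C. Hulten. Growth accounting with intermediate inputs. \emph{Review of Economic Studies} 45, 1978.
\bibitem[Kopytov et al.(2024)]{KMNT} A. Kopytov, B. Mishra, K. Nimark and M. Taschereau-Dumouchel. Endogenous production networks under supply chain uncertainty. \emph{Econometrica} 92, 2024.
\bibitem[Makowski(1980)]{Ma} L. Makowski. Perfect competition, the profit criterion, and the organization of economic activity. \emph{Journal of Economic Theory} 22, 1980.
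\bibitem[Mandel et al.(2024)]{MND} A. Mandel, V.-Q. Nguyen and B. Dong-Xuan. Strategic formation of production networks. arXiv:2401.08929, 2024.
\bibitem[Oberfield(2018)]{Ob} E. Oberfield. A theory of input-output architecture. \emph{Econometrica} 86, 2018.
\bibitem[Roberts(1980)]{Ro} K. Roberts. The limit points of monopolistic competition. \emph{Journal of Economic Theory} 22, 1980.
\bibitem[Samuelson(1951)]{Sa} P. Samuelson. Abstract of a theorem concerning substitutability in open Leontief models. In \emph{Activity Analysis of Production and Allocation}, Wiley, 1951.
\bibitem[Spence(1976)]{Sp} M. Spence. Product selection, fixed costs, and monopolistic competition. \emph{Review of Economic Studies} 43, 1976.
\end{thebibliography}

\section*{Appendix A: Proofs}

Price vectors have $p_0=1$ unless the wage is displayed, and $p_M$ denotes the prices of goods. When the profile is fixed, we write $c_k$ for $c_k(a_k;\cdot)$.

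\begin{lemma}\label{basic}
Let $\chi,v\in\R^M_{++}$.
\begin{enumerate}
\item If $p_k\le\chi_kc_k(p)$ and $p_k'\ge\chi_kc_k(p')$ for all $k\in M$, then $p\le p'$.
\item If $p_k\le v_k^{\eps_k}c_k(p)^{1-\eps_k}$ for all $k\in M$, then every feasible consumption $x_0$ satisfies
\[
c_0(p)F_0(x_0)\le p\cdot x_0\le1+\sum_{k\in M}\eps_kv_k.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. Suppose $t=\max_kp_k/p_k'>1$ is attained at $k$. Since $c_k$ is strictly increasing in the wage, $p_k\le\chi_kc_k(1,tp_M')<t\chi_kc_k(p')\le tp_k'$, a contradiction.

2. A firm that produces $X^{1-\eps_k}$ spends at least $(1-\eps_k)c_k(p)X$. Its revenue is at most $v_k^{\eps_k}(c_k(p)X)^{1-\eps_k}\le\eps_kv_k+(1-\eps_k)c_k(p)X$. Its profit is thus at most $\eps_kv_k$. By feasibility, $p\cdot x_0$ is at most the value of labor plus total profits.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Given $p$, the second equation in \eqref{GE} reads $v_j=s_{0j}+\sum_{k\in M}v_k[(1-\eps_k)s_{kj}+\eps_ks_{0j}]$. The matrix in brackets has row sums $1-(1-\eps_k)s_{k0}<1$. Hence there is a unique solution $v(p)$. It is continuous and satisfies $v_j(p)\ge s_{0j}(p)$.

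\emph{Uniqueness.} Take two equilibria $(p,v)$ and $(p',v')$, with outputs $y$ and $y'$. By Lemma \ref{basic}.2 they give the same utility. All inequalities in the proof of that lemma are then equalities for the second allocation at prices $p$. That allocation is therefore also an equilibrium allocation at $p$, so $p_ky_k'=v_k(p)$ and $y'=y$. Both price vectors solve $p_k=y_k^{\eps_k/(1-\eps_k)}c_k(p)$, and Lemma \ref{basic}.1 gives $p=p'$.

\emph{Existence.} For $z\in\R^M_{++}$, let $p(z)$ solve $p_k=z_k^{\eps_k}c_k(p)^{1-\eps_k}$. The solution exists and is continuous and non-decreasing in $z$. This follows by contraction in log prices if labor shares are bounded below, and by recursion if there is no cycle. In both cases $v(p)$ is bounded by a constant $V$. In the first case this follows from $\sum_kE_ks_{k0}=1$. In the second, spending passes through each firm at most once, so $v_j\le E_0\le\prod_k(1-\eps_k)^{-1}$.

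For $0<\zeta<V$, Brouwer's theorem gives $z\in[\zeta,V]^M$ with $z_k=\max\{\zeta,v_k\}$, where $p=p(z)$ and $v=v(p)$. Firm $k$ can produce $(v_k/c_k)^{1-\eps_k}\ge v_k/p_k$ with its budget $E_k$, so the household's demand is feasible. Lemma \ref{basic}.2, applied at the prices $p(\mathbf 1)$, bounds this demand independently of $\zeta$. Prices are bounded above and $E_0\ge1$, so condition 1 confines $p$ to a compact set of positive prices that does not depend on $\zeta$. Thus $v_j\ge s_{0j}(p)$ is bounded below independently of $\zeta$, and $z=v$ for small $\zeta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{behavior}]
The constants in $\lesssim$ and $O(\cdot)$ depend only on $K$. Let $\Delta=r'-r$, and let $S,S'$ be the substitution matrices of $a_i,a_i'$. The transition technique has shares $s_i=r+\tau\Delta$, and \eqref{ds} gives
\begin{equation}\label{mix}
\begin{split}
\Cov_{s_i}&=(1-\tau)\Cov_r+\tau\Cov_{r'}+\tau(1-\tau)\Delta\Delta^T,\\
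S_i&=(1-\tau)S+\tau S'+\tau(1-\tau)\Delta\Delta^T.
\end{split}
\end{equation}
Its elasticity is therefore between $1/K$ and $K$. For every $z\in\R^N$ with $z_0=0$, market clearing then gives
\begin{equation}\label{Sup}
0\le z^T\bS z\le K\sum_{k\in N}E_k\sum_{j\in M}s_{kj}z_j^2=K\sum_{j\in M}v_jz_j^2.
\end{equation}
In particular $0\le\sigma_i\le K$.

\medskip\noindent\emph{Step 1: linearization.} Consider variations $u=d\log p$, with $u_0=0$, and $\nu_k=d\log E_k$ that solve the linearization of \eqref{GE} with $d\tau=t$. For $k\in N$ put
\[
\xi_k=d\log(E_k/c_k)=\nu_k-s_k\cdot u+tg\mathbf 1_{k=i}.
\]
The price equation gives $u_k=\eps_k\nu_k+(1-\eps_k)(s_k\cdot u-tg\mathbf 1_{k=i})$. Equivalently, for $k\in M$,
\begin{equation}\label{L1}
u_k-s_k\cdot u+tg\mathbf 1_{k=i}=\eps_k\xi_k,\qquad \nu_k=u_k+(1-\eps_k)\xi_k.
\end{equation}
The price equation and market clearing also give
\[
E_0\nu_0=\sum_{k\in M}\eps_kv_k\nu_k=\sum_{k\in M}(v_ku_k-E_ks_k\cdot u)+tgE_i=E_0s_0\cdot u+tgE_i.
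\]
Thus $dW=\xi_0=tgE_i/E_0$. Differentiating market clearing with \eqref{ds} yields
\[
v_j\nu_j=\sum_{k\in N}E_ks_{kj}(\nu_k+u_j-s_k\cdot u)-(\bS u)_j+tE_i\Delta_j.
\]
After subtracting $v_ju_j$ and substituting for $\xi_0$, this becomes, for $j\in M$,
\begin{equation}\label{L2}
E_j\xi_j-\sum_{k\in M}E_ks_{kj}\xi_k+(\bS u)_j=tE_i\big[\Delta_j+g(s_{0j}-s_{ij})\big].
\end{equation}

Suppose $t=0$. Multiply \eqref{L2} by $u_j$, sum over $j$ and use \eqref{L1} to get $\sum_k\eps_kE_k\xi_k^2+u^T\bS u=0$. Hence $\eps_k\xi_k=0$ for all $k\in M$. Since $I-\Omega$ is invertible, \eqref{L1} gives $u=0$, and then \eqref{L2} gives $\xi=0$, so $\nu=0$. The Jacobian of \eqref{GE} is therefore invertible. By the implicit function theorem and uniqueness, the equilibrium is $C^1$ in $\tau$. From now on $t=1$.

\medskip\noindent\emph{Step 2: the direct effect on other firms.} Let $J=M\setminus\{i\}$ and $\|z\|^2=\sum_{j\in J}v_jz_j^2$. Let $w$ be the vector $u$ with its $i$th coordinate replaced by zero. Put
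\[
\rho=\sqrt{\delta v_i},\qquad Z=1+|g|+|u_i|+|\xi_i|.
\]
Definition \ref{small} gives, for $z=r$ and $z=r'$, and hence by convexity for $z=s_i$,
\begin{equation}\label{sm}
\sum_{k\in N}E_ks_{ki}^2\le\rho^2,\qquad
\sum_{j\in J}\frac{\bS_{ij}^2}{v_j}\le\rho^2,\qquad
\sum_{j\in J}\frac{(E_iz_j)^2}{v_j}\lesssim\rho^2,\qquad z_i\lesssim\delta.
\end{equation}
The last two bounds also hold for $z=s_0$. Indeed, the labor market condition gives $\sum_{k\in N}E_k\le(K+1)E_0$. By Cauchy--Schwarz, $v_i^2=(\sum_kE_ks_{ki})^2\le(K+1)E_0\rho^2$, so $v_i\lesssim\delta E_0$. Since $E_0s_{0j}\le v_j$, we get $s_{0i}\lesssim\delta$ and $\sum_j(E_is_{0j})^2/v_j\le E_i^2/E_0\lesssim\rho^2$.

For $j\in J$, equations \eqref{L1} and \eqref{L2} read
\begin{align}
w_j-s_j\cdot w&=\eps_j\xi_j+d_j,\label{J1}\\
E_j\xi_j-\sum_{k\in J}E_ks_{kj}\xi_k+(\bS w)_j&=v_jf_j,\label{J2}
\end{align}
where $d_j=s_{ji}u_i$ and $v_jf_j=E_i[\Delta_j+g(s_{0j}-s_{ij})+\xi_is_{ij}]-\bS_{ji}u_i$. By \eqref{sm} and $v_j\le KE_j$,
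\[
R:=\|d\|+\|f\|\lesssim\rho Z.
\]

\medskip\noindent\emph{Step 3: the network amplifies this effect by at most a constant.} We show that
\begin{equation}\label{stab}
\|w\|+\|\xi\|\lesssim R.
\end{equation}
Let $D=\sum_{k\in J}\eps_kE_k\xi_k^2+w^T\bS w$. Multiplying \eqref{J2} by $w_j$, summing and using \eqref{J1}, we get
\begin{equation}\label{energy}
D=\sum_{j\in J}v_jf_jw_j-\sum_{k\in J}E_k\xi_kd_k\le R\,(\|w\|+\|\xi\|).
\end{equation}

To bound prices, use $w_0=0$ and $s_{k0}\ge1/K$. For $k\in J$,
\[
\frac{w_k^2}{K}\le\sum_{j\in N}s_{kj}(w_k-w_j)^2=(w_k-s_k\cdot w)^2+\Var_{s_k}(w)\le2\eps_k\xi_k^2+2d_k^2+Kw^TS_kw.
\]
Multiplying by $E_k\ge v_k/K$ and summing gives $\|w\|^2\lesssim D+R^2$.

To bound quantities, define $(\Theta\xi)_j=v_j^{-1}\sum_{k\in J}E_ks_{kj}\xi_k$ for $j\in J$. The coefficients in this sum add up to at most one, so
\[
\|\Theta\xi\|^2\le\sum_{j,k\in J}E_ks_{kj}\xi_k^2\le(1-1/K)\|\xi\|^2.
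\]
Equation \eqref{J2} can be written $\xi_j-(\Theta\xi)_j=\eps_j\xi_j+f_j-(\bS w)_j/v_j$. The three terms on the right have norms at most $\sqrt{KD}$, $R$ and $K\|w\|$. The last bound follows from \eqref{Sup} and the symmetry of $\bS$. Hence $\|\xi\|^2\lesssim D+R^2$. With \eqref{energy}, we obtain $(\|w\|+\|\xi\|)^2\lesssim R(\|w\|+\|\xi\|)+R^2$, which proves \eqref{stab}.

\medskip\noindent\emph{Step 4: the feedback on firm $i$.} We now have $\|w\|+\|\xi\|\lesssim\rho Z$. By \eqref{sm}, Cauchy--Schwarz and $\rho^2=\delta v_i$,
\[
|r\cdot u|+|r'\cdot u|\lesssim\delta Z,\qquad
\Big|\sum_{k\in J}E_ks_{ki}\xi_k\Big|+|(\bS w)_i|\lesssim\delta Zv_i.
\]
The shares $r_i$, $r_i'$, $s_{ii}$ and $s_{0i}$ are $O(\delta)$. The equations \eqref{L1} and \eqref{L2} for firm $i$ thus reduce to
\[
u_i+g-\eps_i\xi_i=O(\delta Z),\qquad(1-\eps_i)\xi_i+\sigma_iu_i=O(\delta Z).
\]
Their determinant $1-\eps_i+\eps_i\sigma_i$ lies in $[1/K,K]$, so
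\[
u_i=-\frac{(1-\eps_i)g}{1-\eps_i+\eps_i\sigma_i}+O(\delta Z),\qquad
\xi_i=\frac{\sigma_ig}{1-\eps_i+\eps_i\sigma_i}+O(\delta Z).
\]
It follows that $Z\lesssim1+|g|+\delta Z$, and hence $Z\lesssim1+|g|$ when $\delta$ is small enough. We conclude from $d\log v_i/d\tau=u_i+(1-\eps_i)\xi_i$ and $dg/d\tau=(r-r')\cdot u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a switch from $a$. Let $\Gamma$ be the firm's gain in log payoff, $g_0=g(0)$ and $\bar\kappa=\int_0^1\kappa_i\,d\tau$. Then $\bar\kappa$ has the sign of $\sigma-1$, and $|\sigma-1|/K^2\le|\bar\kappa|\le K$. By Proposition \ref{behavior} and Gronwall's inequality, there is $C_1=C_1(K)\ge1$ with
\begin{equation}\label{gain}
|g(\tau)-g_0|\le C_1\delta(1+|g_0|),\qquad|\Gamma-\bar\kappa g_0|\le C_1\delta(1+|g_0|).
\end{equation}
We take $C$ large enough that $C_1\delta\le|\sigma-1|/(2K^2)$, which is at most $\min\{1,|\bar\kappa|\}/2$. Put
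\[
\bar g=\frac{2K^2(\gamma+C_1\delta)}{|\sigma-1|},\qquad t=eK\bar g.
\]
Enlarging $C$, we may assume $t\le1/K$.

Let $(p,v)$ be the general equilibrium of $a$. Any option $a_k^*$ has labor share at least $1/K$ at $p$, by Definition \ref{small} with $\tau=0$. By \eqref{ds} and Assumption \ref{A2}, the elasticity of this share with respect to the wage lies in $[-K,K]$. The share thus stays above $1/(eK)$ for wages in $[e^{-t},e^t]$, and
\begin{equation}\label{wage}
c_k(a_k^*;e^t,p_M)\ge e^{\bar g}c_k(a_k^*;p),\qquad c_k(a_k^*;e^{-t},p_M)\le e^{-\bar g}c_k(a_k^*;p).
\end{equation}

\emph{Part 1(a).} If $g_0>0$, then \eqref{gain} gives $\gamma\ge\Gamma\ge\bar\kappa g_0/2-C_1\delta$. Hence $g_0\le\bar g$ for every switch, that is, $c_k(a_k;p)\le e^{\bar g}c_k(a_k^*;p)$ for all $k$. Let $\tilde p=(1,e^{-t}p_M)$. By \eqref{wage} and homogeneity, $c_k(a_k^*;\tilde p)\ge e^{-t}c_k(a_k;p)$. Therefore
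\[
v_k^{\eps_k}c_k(a_k^*;\tilde p)^{1-\eps_k}\ge e^{-t}p_k=\tilde p_k.
\]
Lemma \ref{basic}.2, applied to the profile $a^*$, gives $U(a^*)\le E_0/c_0(\tilde p)=e^tU(a)$.

\emph{Part 1(b).} If $g(\tau)>0$ for all $\tau$, welfare rises by Proposition \ref{behavior}. Otherwise \eqref{gain} gives $g_0\le C_1\delta(1+|g_0|)$, so $g_0\le2C_1\delta\le1$. If $g_0\ge0$, then $\Gamma\le2(K+1)C_1\delta$. If $g_0<0$, then $\Gamma\le\bar\kappa g_0/2+C_1\delta\le C_1\delta$.

\emph{Part 2.} Replace $(g,\bar\kappa)$ by $(-g,-\bar\kappa)$. The argument for 1(b) then proves 2(b), and the first lines of 1(a) give $c_k(a_k^*;p)\le e^{\bar g}c_k(a_k;p)$. Under constant returns $c_k(a_k;p)=p_k$. By \eqref{wage}, the vector $\hat p=(1,e^tp_M)$ satisfies $c_k(a_k^*;\hat p)\le\hat p_k$. By Lemma \ref{basic}.1, the equilibrium prices of $a^*$ are at most $\hat p$, so $W(a^*)\ge W(a)-t$.

The optimality of the rate is shown in Appendix B.
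\end{proof}

\begin{proof}[Proof of Corollary \ref{replica}]
Constants depend only on $B$. For a given technique, let $b_\ell$ be the share of sector $\ell$, and let $\mu_j=a_{kj}(p_j/P_\ell)^{1-\sigma}$ be the share of $j$ within its sector. Let $\bar u_\ell$ and $\Var_\ell(u)$ be the mean and variance of $u$ on $M_\ell$ under $\mu$, with $\bar u_0=u_0$. Write $S^G$ for the substitution matrix across sectors and labor. By the chain rule and \eqref{ds},
\begin{equation}\label{nest}
u^TSu=\bar u^TS^G\bar u+\sigma\sum_\ell b_\ell\Var_\ell(u),\qquad
\Var_s(u)=\Var_b(\bar u)+\sum_\ell b_\ell\Var_\ell(u).
\end{equation}
Thus Assumption \ref{A2} and the labor share bound hold with $K=B$. Condition 1 of Proposition \ref{exist} also holds. Indeed, at bounded prices and fixed $n$, the household's share of the cheapest good $j$ is at least a constant if $\sigma\ge1$, and at least a constant times $p_j^{1-\sigma}$ if $\sigma<1$. So every transition economy has an equilibrium, and $\sum_{k\in N}E_k=O(1)$ there.

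We first bound the dispersion of prices. Let $R$ be the largest value of $\log(p_j/p_l)$ over pairs in the same sector, attained at $j,l\in M_\ell$. Each price index lies between the extreme prices of its sector, and labor shares are at least $1/B$. Hence
\[
\log(c_j/c_l)\le2\log B+(1-1/B)R.
\]
The cap on weights gives $v_j\lesssim n^{-1}p_j^{1-\sigma}\max_{k\in M_\ell}p_k^{\sigma-1}$. Household demand gives $v_l\gtrsim n^{-1}p_l^{1-\sigma}\min_{k\in M_\ell}p_k^{\sigma-1}$. Since $\sigma\ge1/2$,
\[
\log(v_j/v_l)\le O(1)+(1-\sigma+|1-\sigma|)R\le O(1)+R.
\]
The price equation now yields $R\le O(1)+R-(1-\eps_\ell)R/B$, so $R=O(1)$.

It follows that all shares $\mu_j$ are $O(1/n)$, all revenues are of exact order $1/n$, and $g=O(1)$. By \eqref{nest} and \eqref{mix}, $\bS_{jl}=\sigma v_j\mathbf 1_{j=l}+O(n^{-2})$ for $j,l\in M$. Hence $\sigma_i=\sigma+O(1/n)$. As there are at most $Bn$ firms, each part of $\delta_i$ is $O(1/n)$. Statements 1 and 3 follow from Theorem \ref{main}, with $(1+\sigma)/2$ in place of $\sigma$. Statement 2 follows from Proposition \ref{behavior}, because then $\kappa_i=O(1/n)$.
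\end{proof}

The remaining proofs concern constant returns. Fix a firm $i$, and let $H_k=\Psi_{ki}/\Psi_{ii}$ for $k\in M$ and $H_0=0$. Then $H_i=1$ and $H_k=s_k\cdot H$ for $k\in J=M\setminus\{i\}$. Since labor shares are positive, $0\le H_k<1$ on $J$. Moreover $v_i=\sum_ks_{0k}\Psi_{ki}$, so $h_i=s_0\cdot H\in(0,1)$. The vector $H$ is determined by the shares of the firms in $J$. The restriction of $I-\Omega$ to $J$ has a non-negative inverse. Consequently, for $z\in\R^N$ with $z_0=0$,
\begin{equation}\label{maxp}
z_k\ge s_k\cdot z\ \text{ for all }k\in J\quad\Longrightarrow\quad z\ge z_iH\ \text{ and }\ s_0\cdot z\ge h_iz_i.
\end{equation}

\begin{lemma}\label{tangent}
Under either hypothesis of Theorem \ref{poa}, every technique satisfies, for all $p$ and $p'$,
\[
\big(c(p')/c(p)\big)^{1-\sigma}\ge\sum_{j\in N}s_j(p)\,(p_j'/p_j)^{1-\sigma}.
\]
\end{lemma}

\begin{proof}
View $T=c^{1-\sigma}$ as a function of $q_j=p_j^{1-\sigma}$. It is homogeneous of degree one, and $\partial\log T/\partial\log q_j=s_j$. By \eqref{ds},
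\[
\Big(\frac{q_jq_l}{T}\frac{\partial^2T}{\partial q_j\partial q_l}\Big)_{j,l}=\frac{\Cov_s-S}{1-\sigma}-\Cov_s=\frac{S-\sigma\Cov_s}{\sigma-1},
\]
which is positive semidefinite in both cases. So $T$ is convex, and Euler's identity gives $T(q')\ge\nabla T(q)\cdot q'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poa}]
Let $p$ be the prices of $a$ and $\omega_i=(\Psi_{ii}-v_i)/(1-v_i)\ge1$. We first show that, for every $i$ and $a_i'$,
\begin{equation}\label{regret}
\big(c_i(a_i';p)/p_i\big)^{1-\sigma}\le\omega_i.
\end{equation}
We may assume that the left side exceeds one. Mark the equilibrium after the switch with primes, and let $y_j=(p_j'/p_j)^{1-\sigma}$. If $\sigma>1$, the new option is cheaper at $p$. Lemma \ref{basic}.1 then gives $p'\le p$, and so $p_i'\le c_i(a_i';p)$. If $\sigma<1$, both inequalities are reversed. In either case $y_i$ is at least the left side of \eqref{regret}. In particular $y_i>1$.

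By Lemma \ref{tangent}, $y_k\ge s_k\cdot y$ for $k\in J$, and $Y:=(c_0(p')/c_0(p))^{1-\sigma}\ge s_0\cdot y$. Apply \eqref{maxp} to $y-\mathbf 1$, and then repeat the argument with the two equilibria exchanged. This gives
\[
Y\ge1+h_i(y_i-1),\qquad 1/Y\ge1+h_i'(1/y_i-1).
\]
Both right sides are positive. Multiplying the inequalities, rearranging and dividing by $y_i-1$, we obtain
\[
h_i'\ge\frac{h_iy_i}{1+h_i(y_i-1)}.
\]
The Nash condition gives $h_i\Psi_{ii}=v_i\ge v_i'\ge h_i'$. Hence $\Psi_{ii}+v_i(y_i-1)\ge y_i$, that is, $y_i\le\omega_i$. This proves \eqref{regret}.

Now mark the equilibrium of $a^*$ with stars, and let $z_j=(p_j/p_j^*)^{1-\sigma}$, so that $z_0=1$. By \eqref{regret} and Lemma \ref{tangent},
\begin{equation}\label{chain}
\omega_kz_k\ge\big(c_k(a_k^*;p)/p_k^*\big)^{1-\sigma}\ge s_k^*\cdot z\quad(k\in M),\qquad
\big(U(a)/U(a^*)\big)^{\sigma-1}\ge s_0^*\cdot z.
\end{equation}
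Jensen's inequality gives $(I-\Omega^*)\log z_M\ge-\log\omega$, hence $\log z_M\ge-\Psi^*\log\omega$. A second application gives $\log(s_0^*\cdot z)\ge-\sum_iv_i^*\log\omega_i$, which is \eqref{domar}.

For \eqref{exact}, let $\underline z=\min_{k\in M}z_k$ and $\bar\omega=1+(\psi-1)/(1-\bar v)$. The left side of \eqref{exact} is at most $1/\underline z$, so we may assume $\underline z<1$. Then \eqref{chain} gives $\bar\omega\underline z\ge\alpha+(1-\alpha)\underline z$, and so $1/\underline z\le1+(\bar\omega-1)/\alpha$.

The converse statements are shown in Appendix B.
\end{proof}

\begin{proof}[Proof of Proposition \ref{policy}]
Consider a switch by firm $i$, and let $u=\log p'-\log p$. By \eqref{ds}, each $\log c$ is concave in log prices. Hence $s_k'\cdot u\le u_k\le s_k\cdot u$ for $k\in J$. By \eqref{maxp},
\[
u_iH'\le u\le u_iH,\qquad h_i'u_i\le s_0'\cdot u,\qquad s_0\cdot u\le h_iu_i.
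\]
If $u_i=0$, then $u=0$ and $h_i'=h_i$. If $u_i\ne0$, then $|u_j|<|u_i|$ for the rival $j$. So $\log c_0$ is strictly concave in the direction $u$, which gives $s_0'\cdot u<s_0\cdot u$ and $h_i'u_i<h_iu_i$. Thus $h_i'>h_i$ if and only if $p_i'<p_i$.

By Lemma \ref{basic}.1, if $c_i(a_i';p)\ge p_i$ then $p'\ge p$, while if $c_i(a_i';p)<p_i$ then $p'\le p$ and $p_i'<p_i$. Therefore $a$ is a Nash equilibrium with the levy if and only if no firm has a strictly cheaper option at $p$. If no firm has one, Lemma \ref{basic}.1 shows that $p$ is below the equilibrium prices of every profile, so $a$ is efficient. If some firm has one, its switch strictly lowers $c_0$, so $a$ is not efficient. This proves statement 1.

At a Nash equilibrium of the original game without cycles, $h_i=v_i\ge v_i'\ge h_i'$ for every switch. The profile is thus also an equilibrium with the levy, which proves statement 2.
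\end{proof}

\section*{Appendix B: Lower bounds}

\begin{proof}[Optimality of the rate in Theorem \ref{main}]
Take constant returns and a CES household with equal weights and elasticity $\sigma\in(1,2]$. Let $0<\delta\le(\sigma-1)/6$. Firm $i$ chooses between the techniques $p_0^{1-\delta}p_i^\delta$ and $e^{-\delta/(\sigma-1)}p_0$. If all firms choose the first, all prices are one and $v_i=1/(m(1-\delta))$. A firm that switches receives $e^\delta/(m-1+e^\delta)$, which is smaller. The profile is thus a Nash equilibrium, and welfare would be higher by $\delta/(\sigma-1)$ if all firms switched.

Assumption \ref{A2} and the labor share bound hold with $K=2$. Along a switch, self-supply is at most $\delta$ and household shares are of order $1/m$. So market power is at most $\delta+\delta^2+O(1/m)$, and $\sigma_i\ge(1-\delta)\sigma-O(1/m)$. For large $m$, the profile is $2\delta$-diversified and demand is $\frac{1+\sigma}{2}$-elastic.
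\end{proof}

\begin{proof}[Converse statements in Theorem \ref{poa}]
We describe CES techniques by the linear functions $T(q)$ of the proof of Lemma \ref{tangent}, with $q_0=1$. Fix $\rho\in(1,\psi)$ and let $Q=1+(\rho-1)/\alpha$. The household has $T_0=\frac1m\sum_{k\in M}q_k$, so that $U^{\sigma-1}=T_0$. Every firm $k$ can \emph{self-supply}, and every firm $k<m$ can instead \emph{outsource}:
\[
T_k^{\rm self}=\frac1\psi\,q_0+\Big(1-\frac1\psi\Big)q_k,\qquad
T_k^{\rm out}=\alpha Q\,q_0+(1-\alpha)q_{k+1}.
\]
Self-supply gives $q_k=1$, $\Psi_{kk}=\psi$ and labor share $1/\psi\ge\alpha$. By backward recursion, $1\le q_k\le Q$ at every profile. Outsourcing therefore gives labor share $\alpha Q/q_k\ge\alpha$, and it gives $\Psi_{kk}=1$.

Multiplying shares along the paths from the household to $k$ shows that $h_k=\chi_kq_k/T_0$, where $\chi_k>0$ depends only on the choices of firms $1,\dots,k-1$. Suppose that firm $k+1$ self-supplies. Then firm $k$ receives $\psi\chi_k/T_0$ if it self-supplies. If it outsources, $q_k$ rises to $\alpha Q+1-\alpha=\rho$, the index $T_0$ rises to some $T_0'$, and the firm receives $\rho\chi_k/T_0'$, which is smaller. By backward induction, the unique Nash equilibrium is the profile where all firms self-supply. It has $T_0=1$ and $v_k=\psi/m$.

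If all firms $k<m$ outsource, then $q_k=Q-(1-\alpha)^{m-k}(Q-1)$, so $T_0\to Q$ as $m\to\infty$. Letting $\rho\to\psi$ gives the limit $1+(\psi-1)/\alpha$.

For the last statement, take two firms and $T_0=hq_1+(1-h)q_2$, with $h=\bar v/\psi$ and $\bar v$ close to one. Firm 2 has the single technique $T_2=q_0$. Firm 1 chooses between $T_1^{\rm self}$ and $\omega q_0$, where $\omega=(\psi-\bar v)/(1-\bar v)$. Its revenues are $h\psi$ and $h\omega/(1-h+h\omega)$, and both equal $\bar v$. So self-supply is a Nash equilibrium, and the left side of \eqref{exact} equals $1+\bar v(\psi-1)/(\psi(1-\bar v))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{capacity}]
Let $\theta=\sigma-1$. The letter $C$ denotes constants that depend only on $\sigma$ and $\eps$. The parameters are $\Lambda\ge1$ and $\beta,\zeta>0$. The household has
\[
c_0^{-\theta}=p_1^{-\theta}+p_2^{-\theta}+\beta p_3^{-\theta}+\beta p_4^{-\theta}.
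\]
Firms 1 and 4 have the single techniques $p_0$ and $\Lambda p_0$. Firms 2 and 3 can produce \emph{in house}, at costs $p_0$ and $\zeta p_0$ respectively. Each firm $k\in\{2,3\}$ can instead \emph{outsource}, with $c_k^{-\theta}=(\Lambda p_0)^{-\theta}+p_{k+1}^{-\theta}$.

No profile has a cycle. By Proposition \ref{exist} and its proof, equilibria exist and $v_j\le E_0\le C$. Also $c_0\le p_1=v_1^\eps\le C$, so $X:=E_0c_0^\theta\le C$. The household spends $Xp_j^{-\theta}$ on goods $j=1,2$ and $\beta Xp_j^{-\theta}$ on goods $j=3,4$. Let $a$ be the profile in which firm 2 produces in house and firm 3 outsources.

\medskip\noindent\emph{If firm 2 deviates from $a$, then $v_2<1/2$ for large $\Lambda$, whatever $\beta$ and $\zeta$.} Suppose $v_2\ge1/2$. From $v_2=Xp_2^{-\theta}$ we get $p_2\le C$, and the price equation gives $c_2\le C$. For large $\Lambda$, the labor share $(c_2/\Lambda)^\theta$ is at most $1/2$. So $s_{23}=(c_2/p_3)^\theta\ge1/2$, which gives $p_3\le C$ and $v_3\ge(1-\eps)/4$. The same argument for firm 3 gives $p_4\le C$ and $v_4\ge(1-\eps)^2/8$. This contradicts $p_4=v_4^\eps\Lambda^{1-\eps}$ for large $\Lambda$. Fix such a $\Lambda$.

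\medskip\noindent\emph{For fixed $\zeta$ and small $\beta$, the profile $a$ is a Nash equilibrium.} Let firm 2 produce in house, and let $\beta\to0$. Under either option of firm 3,
\begin{equation}\label{v3}
v_3^{1+\eps\theta}=\beta Xc_3^{-\theta(1-\eps)}.
\end{equation}
We claim that $v_3\to0$. This is clear if $c_3=\zeta$. Under outsourcing, suppose that $v_3$ is bounded away from zero along a subsequence. Then $c_3\to0$, so $p_4\to0$ and $s_{34}\to1$. But $p_4\to0$ means $v_4\to0$, which contradicts $v_4\ge(1-\eps)s_{34}v_3$.

Next, $v_4\le v_3+\beta Xv_4^{-\eps\theta}$ gives $v_4\to0$. By symmetry $v_1=v_2$, and by the labor market condition both tend to $1/(2(1-\eps))>1/2$. So firm 2 does not deviate from $a$. Moreover, $X=v_1^{1+\eps\theta}$ has the same positive limit under both options of firm 3. Under outsourcing $c_3\le p_4\to0$, whereas in house $c_3=\zeta$. By \eqref{v3}, firm 3 strictly prefers to outsource. Finally, $U(a)=E_0^{1+1/\theta}X^{-1/\theta}\le C$ for small $\beta$.

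\medskip\noindent\emph{Another profile is arbitrarily better.} Let firm 2 outsource and firm 3 produce in house. Then $c_2\le p_3\le C\zeta^{1-\eps}$, so $c_0\le p_2\le C\zeta^{(1-\eps)^2}$. Utility is at least $1/c_0$, which tends to infinity as $\zeta\to0$, uniformly in $\beta$.
\end{proof}

\end{document}
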